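\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}^{n-1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\smallskip\noindent\underline{\bf Step #1}.}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The second term of a nonlocal phase transition energy]{The second term in the expansion of a \\ genuinely nonlocal phase transition energy}
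\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the fractional Allen--Cahn energy with $s\in(0,\frac12)$ and prescribed exterior data. Its leading term is a fractional perimeter, and the expansion is known not to continue in integer powers of the phase parameter~$\eps$. We determine the next term in the sense of $\Gamma$-convergence, in every dimension and up to the boundary, with no regularity or uniqueness assumption on the limit interfaces.

For $s<\frac14$, the correction has relative order $\eps^{2s}$ and is a nonlocal bulk integral. For $s>\frac14$, it has relative order $\eps^{1-2s}$ and is a classical capillarity energy with a negative sign. Thus, among the solutions of a nonlocal Plateau problem, the phase transition selects those of largest classical area. For $s=\frac14$, the relative order is $\eps^{1/2}|\ln\eps|$. In this case we find the coefficient if the interface does not stick to the boundary, and two-sided bounds if it does.

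We also prove that the limit interfaces have finite classical perimeter up to the boundary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fractional orders in the expansion of the minimal energy}

This paper concerns the behavior as $\eps\searrow0$ of the energy
\begin{equation}\label{eq:energy}
\E_\eps(u):=\eps\,u(Q_\Omega)+\eps^{1-2s}\int_\Omega W(u)\,dx,\qquad
u(A):=\iint_A\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,dx\,dy,
\end{equation}
in the range $s\in(0,\frac12)$, where long-range interactions persist at all scales. Here $n\ge1$, $\Omega\subset\R^n$ is a bounded domain of class $C^2$, and $Q_\Omega:=\R^{2n}\setminus(\Omega^c\times\Omega^c)$. The potential $W\in C^2(\R)$ satisfies
\[
W\ge0,\qquad W(\pm1)=0,\qquad W>0\ \text{ in }(-1,1),\qquad W''(\pm1)>0.
\]

Every $u\in L^1(\Omega)$ is extended to $\Omega^c$ by a given measurable function $g:\Omega^c\to[-1,1]$. We assume that $g$ attains boundary values $g_0:\partial\Omega\to[-1,1]$ in the following sense: for some $\beta\in(0,1]$ and all $r\in(0,1)$,
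\begin{equation}\label{eq:g}
\int_{\partial\Omega}O(z,r)\,d\HH(z)\le Cr^\beta,\qquad
O(z,r):=r^{-n}\int_{B_r(z)\setminus\Omega}|g(y)-g_0(z)|\,dy.
\end{equation}
This holds if $g$ is H\"older continuous. It also holds for the data $g=\chi_{E_0}-\chi_{E_0^c}$ of the nonlocal Plateau problem, if $\partial E_0$ is a $C^1$ hypersurface transversal to $\partial\Omega$. These assumptions on $\Omega$, $W$ and $g$ are in force throughout.

Set $\F_\eps:=\E_\eps/\eps$ and
\[
\F(u):=\begin{cases}u(Q_\Omega)&\text{if }|u|=1\text{ a.e. in }\Omega,\\+\infty&\text{otherwise.}\end{cases}
\]
When $|g|=1$, this is a multiple of the fractional perimeter of \cite{CRS}. In general it is a nonlocal capillarity energy, as in \cite{MV}. Let $m_\eps:=\min\E_\eps$, let $m_1:=\min\F$, and let $\U_1$ be the set of minimizers of $\F$. This set may have more than one element (see Section~\ref{sec:examples}, and \cite{DFV} for generic uniqueness).

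Following \cite{SV12}, Dipierro, Patrizi, Valdinoci and Vaughan \cite{DPVV} proved that $m_\eps=\eps m_1+o(\eps)$. They also gave a one-dimensional example in which $\F_\eps$ goes below $m_1$ by at least $c\,\eps^{1-2s}$, so that $m_\eps$ has no expansion of order $\eps^2$. Dipierro, Valdinoci and Vaughan \cite{DVV} extended this one-sided bound to all dimensions, and asked for an asymptotic development with fractional orders. We provide such a development. The correct scale turns out to be
\[
\omega_\eps:=\begin{cases}\eps^{2s}&\text{if }s\in(0,\frac14),\\ \eps^{1/2}|\ln\eps|&\text{if }s=\frac14,\\ \eps^{1-2s}&\text{if }s\in(\frac14,\frac12).\end{cases}
\]

To describe its coefficient, let
\[
Lu(x):=\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy,\qquad
\kappa:=\int_{\R^{n-1}}\frac{dz}{(1+|z|^2)^{\frac{n+2s}2}},\qquad
c_{\pm1}:=\frac{128\,\kappa^2}{W''(\pm1)},
\]
with $\kappa:=1$ if $n=1$. For $s\in(\frac14,\frac12)$, we also need a one-dimensional energy, renormalized by subtracting that of a step function $S$:
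\[
\RR(w):=\kappa\iint_{\R^2}\frac{|w(t)-w(t')|^2-|S(t)-S(t')|^2}{|t-t'|^{1+2s}}\,dt\,dt'+\int_AW(w)\,dt.
\]
It is defined on the functions $w:\R\to[-1,1]$ such that $w-S\in H^s(\R)$ and $w=S$ outside the interval $A$. For $b\in\{\pm1\}$ and $\gamma\in[-1,1]$, we set
\begin{equation}\label{eq:cell}
\begin{aligned}
c_\star&:=-\inf\RR&&\text{with }A=\R\text{ and }S=\sgn,\\
\Psi(b,\gamma)&:=-\inf\RR&&\text{with }A=\R^+\text{ and }S=\gamma\chi_{\R^-}+b\chi_{\R^+}.
\end{aligned}
\end{equation}
We will see that $c_\star\in(0,+\infty)$, that $\Psi$ is continuous and nonnegative, and that $\Psi(b,b)=0$ and $\Psi(b,-b)=c_\star$.

For $u=\chi_E-\chi_{E^c}$ in $\Omega$, we define
\[
\G(u):=\begin{cases}
\displaystyle 8\int_\Omega\frac{|Lu|^2}{W''(u)}\,dx&\text{if }s\in(0,\frac14),\\[3mm]
\displaystyle(c_1+c_{-1})\per(E,\Omega)+\frac14\int_{\partial\Omega}c_{u}\,(u-g_0)^2\,d\HH&\text{if }s=\frac14,\\[3mm]
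\displaystyle c_\star\per(E,\Omega)+\int_{\partial\Omega}\Psi(u,g_0)\,d\HH&\text{if }s\in(\frac14,\frac12).
\end{cases}
\]
Here $\per$ is the classical perimeter. On $\partial\Omega$, $u$ stands for the inner trace, which exists for $u\in\U_1$ by Theorem~\ref{thm:per} below. We also set $\G^+:=\G$ if $s\ne\frac14$, and
\[
\G^+(u):=\G(u)+\int_{\partial\Omega\cap\{u=-g_0\}}c_{-u}\,d\HH\qquad\text{if }s=\tfrac14.
\]
The set $\{u=-g_0\}$ is where the interface sticks to $\partial\Omega$ (see \cite{DSV} for this phenomenon). It is empty if $|g_0|<1$.

\begin{theorem}\label{thm:min}
Let $n\ge1$ and $s\in(0,\frac12)$. If $s=\frac14$, assume that $\HH(\partial\Omega\cap\{u=-g_0\})=0$ for every $u\in\U_1$. Then $\G$ attains a finite maximum on $\U_1$, and
\[
m_\eps=\eps\,m_1-\eps\,\omega_\eps\max_{\U_1}\G+o(\eps\,\omega_\eps).
\]
Moreover, every limit point of minimizers of $\E_\eps$ maximizes $\G$ on $\U_1$.

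For $s=\frac14$ and without the additional assumption, every limit point of $(\eps m_1-m_\eps)/(\eps\omega_\eps)$ lies between $\sup_{\U_1}\G$ and $\sup_{\U_1}\G^+<+\infty$.
\end{theorem}

Suppose that $s>\frac14$ and $|g|=1$. Then $\G(u)$ is $c_\star$ times the total area of the interface, including the part that sticks to $\partial\Omega$. Hence the phase transition selects, among the minimizers of the fractional perimeter, those whose classical perimeter is \emph{largest}. For $s<\frac14$, the gain in energy comes from the interior of the phases, and is much larger than the gain $\eps^{1-2s}$ found in \cite{DPVV,DVV}. We do not determine the exact coefficient when $s=\frac14$ and the interface sticks to the boundary.

Nonlocal minimal surfaces have locally finite perimeter by \cite{CSV}, but the sum of these interior bounds diverges logarithmically at $\partial\Omega$. We prove the following global bound.

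\begin{theorem}\label{thm:per}
Let $n\ge1$ and $s\in(0,\frac12)$. There exists $C$, depending only on $n$, $s$, $\Omega$ and $g$, such that $\per(\{u=1\},\Omega)\le C$ for every $u\in\U_1$.
\end{theorem}

\subsection{Asymptotic development}

Theorem~\ref{thm:min} follows from an expansion of the functional in the sense of Anzellotti and Baldo \cite{AB}, namely
\[
\E_\eps=_\Gamma\eps\,\F-\eps\,\omega_\eps\,\G+o(\eps\,\omega_\eps),
\]
with the same proviso for $s=\frac14$. The precise statement is the following.

\begin{theorem}\label{thm:gamma}
Let $n\ge1$, $s\in(0,\frac12)$ and $\eps_j\searrow0$.
\begin{enumerate}
\item If $v_j\to\bar u$ in $L^1(\Omega)$, then
\[
\liminf_{j\to+\infty}\frac{\F_{\eps_j}(v_j)-m_1}{\omega_{\eps_j}}\ge\begin{cases}-\G^+(\bar u)&\text{if }\bar u\in\U_1,\\+\infty&\text{otherwise.}\end{cases}
\]
\item If $\bar u\in\U_1$, then $\G^+(\bar u)<+\infty$, and there exist $v_j\to\bar u$ in $L^1(\Omega)$ such that
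\[
\limsup_{j\to+\infty}\frac{\F_{\eps_j}(v_j)-m_1}{\omega_{\eps_j}}\le-\G(\bar u).
\]
\end{enumerate}
\end{theorem}

For local energies, second-order developments were obtained in \cite{AB,DFL,LM}, among other works. In the present range, the exponent $s=\frac14$ already appears in interior upper bounds for the potential energy. Millot, Sire and Wang \cite{MSW} proved that critical points of bounded energy satisfy $\int_{\Omega'}W(u_\eps)=O(\eps^{\min\{4s,\alpha\}})$ for $\Omega'\Subset\Omega$ and all $\alpha<1$, and identified the limit of $\eps^{-2s}W'(u_\eps)$. See \cite{CCS,WWW} for further interior estimates.

Our proof avoids the subtraction of $m_1$. The derivative of $\min\F_\eps$ with respect to $\eps^{-2s}$ is the potential energy of a minimizer (differentiation in the parameter is familiar from Ginzburg--Landau theory, see \cite{St}). So it suffices to find the exact asymptotics of this local, nonnegative quantity in the whole of $\Omega$. A small penalization of the volume localizes the argument near any element of $\U_1$.

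In the interior, we use the comparison between a minimizer and its translates, due to Savin and Valdinoci \cite{SV13} and made quantitative in \cite{CSV,CCS}. We show that it gives the convergence of the perimeters, as well as their boundedness. The main difficulty is at the boundary, where interfaces could accumulate at each of the $|\ln\eps|$ dyadic distances between $\eps$ and $1$. We prove that, at scale $r$, a minimizer is almost one-dimensional away from a portion of $\partial\Omega$ of measure $O(r^\alpha)$. One-dimensional minimizers have at most one interface, whose orientation is dictated by the datum. As a result, the sum over all scales telescopes.

\subsection{Organization of the paper}

Section~\ref{sec:setup} introduces the penalized problem. Section~\ref{sec:interior} contains the interior estimates, and Section~\ref{sec:1D} studies one-dimensional minimizers. The analysis near the boundary and the proof of Theorem~\ref{thm:per} are in Section~\ref{sec:boundary}. We compute the potential energy in Section~\ref{sec:potential}. In Section~\ref{sec:final} we prove Theorems~\ref{thm:min} and~\ref{thm:gamma} and give two examples.

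\section{Set up for the second-order expansion}\label{sec:setup}

We write $\sigma:=2s$, $K(z):=|z|^{-n-\sigma}$ and $d(x):=\dist(x,\partial\Omega)$. The inner unit normal to $\partial\Omega$ is $\nu$. We set
\begin{align*}
\langle f,\varphi\rangle&:=\iint_{\R^{2n}}(f(x)-f(y))(\varphi(x)-\varphi(y))K(x-y)\,dx\,dy=2\int\varphi\,Lf,\\
\I(f)&:=\iint_{\Omega\times\Omega}f^+(x)f^-(y)K(x-y)\,dx\,dy.
\end{align*}

Fix $\tau\in(0,1)$ and $c_W>0$ such that $W''(t)\ge c_W$ for $\tau\le|t|\le1$. Fix also a smooth nondecreasing function $\zeta$ with $\zeta(t)=\pm1$ for $\pm t\ge\tau$. Given a compact interval $Y\subset[-2|\Omega|,2|\Omega|]$, let
\[
\J(u):=\F_\eps(u)+P\left(\int_\Omega\zeta(u)\,dx\right),\qquad
P(y):=\frac{\dist(y,Y)^2}{\|\zeta'\|_\infty^2(\operatorname{diam}\Omega)^{n+\sigma}}.
\]
We call \emph{$\eps$-minimizer} a minimizer of $\J$ for some $Y$, where $\eps\in(0,\frac12)$. Constants $c,C>0$ never depend on $\eps$, on $Y$, or on the $\eps$-minimizer.

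Minimizers of $\J$ exist by the direct method, and satisfy $|u|\le1$ by truncation. They solve weakly
\begin{equation}\label{eq:EL}
4Lu+\eps^{-\sigma}W'(u)+\Lambda\zeta'(u)=0\quad\text{in }\Omega,
\end{equation}
for some constant $\Lambda$ with $|\Lambda|\le C$. By \cite[Theorem~1.1]{RS}, a bounded solution of $Lv=f$ in $B_1$ satisfies $\|v\|_{C^\sigma(B_{1/2})}\le C(\|v\|_{L^\infty(\R^n)}+\|f\|_{L^\infty(B_1)})$. Hence $u$ is continuous in $\Omega$, and
\begin{equation}\label{eq:holder}
[u]_{C^\sigma(B_{R/2}(x))}\le CR^{-\sigma}\qquad\text{if }x\in\Omega\text{ and }R\le\min\{\eps,d(x)\}.
\end{equation}
To $u$ we associate the transition set and a distance function:
\[
Z:=\{x\in\Omega:\ |u(x)|\le\tau\},\qquad\rho(x):=\dist(x,Z\cup\partial\Omega)\quad\text{for }x\in\Omega.
\]
Note that $\zeta(u)$ is locally constant in $\Omega\setminus Z$. For a sequence $u_j$, we write $Z_j$ and $\rho_j$.

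\begin{lemma}\label{lem:basic}
Let $u$ be an $\eps$-minimizer. Then
\begin{equation}\label{eq:key}
2\,\I(w-u)\le\J(w)-\J(u)\qquad\text{for all }w\in L^1(\Omega).
\end{equation}
Moreover, if $D=\Omega\cap B_R(x)$ and $R\le\operatorname{diam}\Omega$, then
\begin{equation}\label{eq:bound}
u(Q_D)+\eps^{-\sigma}\int_DW(u)\,dx\le CR^{n-\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
Expanding the squares, we obtain the standard identity
\begin{equation}\label{eq:submod}
(u\vee w)(Q_\Omega)+(u\wedge w)(Q_\Omega)+4\,\I(w-u)=u(Q_\Omega)+w(Q_\Omega).
\end{equation}
Let $y:=\int_\Omega\zeta(u)$ and $y^\pm:=\int_\Omega(\zeta(w)-\zeta(u))^\pm$. By the choice of $P$,
\[
P(y+y^+)+P(y-y^-)-P(y+y^+-y^-)-P(y)\le\|P''\|_\infty\,y^+y^-\le2\,\I(w-u).
\]
Hence $2\J(u)\le\J(u\vee w)+\J(u\wedge w)\le\J(u)+\J(w)-2\,\I(w-u)$, which is \eqref{eq:key}.

For \eqref{eq:bound}, replace $u$ by $1$ in $D$. The new function has energy at most $8\iint_{D\times D^c}K\le CR^{n-\sigma}$ in $D$, since $\sigma<1$, and the penalization changes by at most $CR^n$.
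\end{proof}

\begin{lemma}\label{lem:localize}
Let $\bar u\in\U_1$, $\delta\in[0,|\Omega|]$ and $Y:=[\int_\Omega\bar u-\delta,\int_\Omega\bar u+\delta]$. As $\eps\searrow0$, we have $\min\J\to m_1$, the minimizers of $\J$ are precompact in $L^1(\Omega)$, and each limit point $v$ satisfies $\|v-\bar u\|_{L^1(\Omega)}\le\delta$.
\end{lemma}

\begin{proof}
Since $\min\J\le\J(\bar u)=m_1$, the minimizers are bounded in $H^s(\Omega)$. Along a subsequence converging to $v$, Fatou's Lemma gives $\F(v)+P(\int_\Omega v)\le\liminf\min\J\le m_1$. Thus $v\in\U_1$, $\int_\Omega v\in Y$ and $\min\J\to m_1$. By \eqref{eq:submod}, $\I(v-\bar u)=0$. So $v-\bar u$ does not change sign, and $\|v-\bar u\|_{L^1}=|\int_\Omega(v-\bar u)|\le\delta$.
\end{proof}

A \emph{blow-up sequence} is a sequence $\tilde u_j(y):=u_j(x_j+r_jy)$, where $u_j$ is an $\eps_j$-minimizer and $r_j\to0$. We require that either $x_j\in\Omega$ and $d(x_j)/r_j\to+\infty$, or $x_j\in\partial\Omega$. Up to a subsequence, the rescaled domains converge to a set $H$, which is $\R^n$ or a half-space. We consider two cases: $r_j=\eps_j$ (the \emph{diffuse} case) and $\eps_j/r_j\to0$ (the \emph{sharp} case).

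\begin{lemma}\label{lem:blowup}
A blow-up sequence is precompact in $L^1_{\rm loc}(H)$. Suppose that it converges to $w$ in $L^1_{\rm loc}(\R^n)$, and let $D\Subset H$ be a box. In the diffuse case, $w$ minimizes $w(Q_D)+\int_DW(w)$ given its values in $D^c$. In the sharp case, $|w|=1$ in $H$, and $w$ minimizes $w(Q_D)$ among the functions with modulus $1$ in $D$ and the same values in $D^c$.
\end{lemma}

\begin{proof}
Compactness, and $|w|=1$ in the sharp case, follow from \eqref{eq:bound}. Given a competitor $v$, compare $\tilde u_j$ with $v\chi_D+\tilde u_j\chi_{D^c}$. After rescaling, the change of the penalization is $O(r_j^\sigma)$. The energy in $D$ of this competitor converges to that of $v$, by dominated convergence, because $\iint_{D\times D^c}K<+\infty$. We conclude by applying Fatou's Lemma to the energy of $\tilde u_j$.
\end{proof}

\section{Interior estimates}\label{sec:interior}

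In this section $u$ is an $\eps$-minimizer. The density estimate follows the method of \cite{SV14}, and the $BV$ estimate that of \cite{CSV,CCS}. We include the proofs because of the penalization.

\subsection{Density and decay}

For a ball $B_R(x)$ and a large constant $C_0$, let
\[
h(y):=\min\big\{2,\ C_0\,\eps^\sigma(R-|y-x|)^{-\sigma}\big\}\ \text{ in }B_R(x),\qquad h:=2\ \text{ elsewhere}.
\]
This function is Lipschitz, and
\begin{equation}\label{eq:barrier}
4\eps^\sigma Lh+c_Wh\ge0\quad\text{in }B_R(x).
\end{equation}
Indeed, $Lh\ge0$ where $h=2$. If $h(y)<2$ and $t:=R-|y-x|$, then $|\nabla h|\le C/t$ in $B_{t/2}(y)$, with $C$ independent of $C_0$. Thus $|Lh(y)|\le Ct^{-\sigma}=Ch(y)/(C_0\eps^\sigma)$.

By \eqref{eq:barrier} and the weak maximum principle, if $v$ is bounded and $4\eps^\sigma Lv+Vv=f$ in $B_R(x)$, with $V\ge c_W$, then
\begin{equation}\label{eq:linear}
|v(x)|\le C(\eps/R)^\sigma\|v\|_{L^\infty(\R^n)}+c_W^{-1}\|f\|_{L^\infty(B_R(x))}.
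\end{equation}
By \eqref{eq:EL}, this applies to $1-u$ or to $1+u$ in $B_{\rho(x)}(x)$, with $f=0$. Therefore
\begin{equation}\label{eq:decay}
1-|u|\le C(1+\rho/\eps)^{-\sigma}\quad\text{and}\quad W(u)\le C(1+\rho/\eps)^{-2\sigma}\quad\text{in }\Omega.
\end{equation}

\begin{lemma}\label{lem:density}
There exists $C_*\ge1$ such that, if $x\in Z$ and $C_*\eps\le R\le d(x)$, then both $\{u>\tau\}$ and $\{u<-\tau\}$ have measure at least $cR^n$ in $B_R(x)$. In particular,
\begin{equation}\label{eq:lower}
|D\zeta(u)|(B_R(x))\ge cR^{n-1}.
\end{equation}
\end{lemma}

\begin{proof}
Assume that $x=0$. Let $\tau':=\frac{1+\tau}2$, $A:=\{u>-\tau'\}$ and $V(r):=|A\cap B_r|$. Let $\varphi:=(1+u-h)^+$, which vanishes outside $B_R$. Replacing $u$ by $u-\varphi$ lowers the kinetic energy by
\[
2\langle u,\varphi\rangle-\langle\varphi,\varphi\rangle\ge\langle\varphi,\varphi\rangle+4\int\varphi\,Lh\ge\langle\varphi,\varphi\rangle-c_W\eps^{-\sigma}\int h\varphi.
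\]
On $\{\varphi>0\}\setminus A$, we have $W(u)-W(u-\varphi)\ge c_Wh\varphi$ and $\zeta(u)=\zeta(u-\varphi)$. On $\{\varphi>0\}\cap A$, we have $W(u)-W(u-\varphi)\ge-Ch$. Minimality then gives
\[
\langle\varphi,\varphi\rangle\le C\int_{A\cap B_R}(\eps^{-\sigma}h+1)\,dy\le C\int_{A\cap B_R}(R-|y|)^{-\sigma}\,dy.
\]
If $R/\eps$ is large, then $\varphi\ge\frac{1-\tau'}2$ in $A\cap B_{R/2}$. We apply the fractional Sobolev inequality and average over $R\in(2r,4r)$, to get
\[
V(r)^{1-\sigma/n}\le Cr^{-\sigma}V(4r)\qquad\text{for }r_0\le r\le d(0)/4,
\]
where $r_0$ is a large multiple of $\eps$. Thus $\theta(r):=r^{-n}V(r)$ satisfies $\theta(4r)\ge c\,\theta(r)^{1-\sigma/n}$, and $\theta(r_0)\ge c$ by \eqref{eq:holder}. By iteration, $V(R)\ge cR^n$ for $r_0\le R\le d(0)$.

By \eqref{eq:bound}, $|\{|u|\le\tau'\}\cap B_R|\le C\eps^\sigma R^{n-\sigma}$. This proves the claim for $\{u>\tau\}$, and the other one is symmetric. The Poincar\'e inequality gives \eqref{eq:lower}.
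\end{proof}

The next statement is a pointwise version of \cite[Theorem~1.1(vi)]{MSW}.

\begin{lemma}\label{lem:outer}
Let $u_j$ be $\eps_j$-minimizers, $r_j\le1$ and $\tilde\eps_j:=\eps_j/r_j\to0$. Suppose that $\tilde u_j:=u_j(x_j+r_j\,\cdot)\to w$ in $L^1_{\rm loc}(\R^n)$, and that $w=b\in\{\pm1\}$ in a ball $B$ contained in all the rescaled domains. Then, locally uniformly in $B$,
\[
\tilde u_j\to b\qquad\text{and}\qquad\tilde\eps_j^{\,-2\sigma}W(\tilde u_j)\to\frac{8|Lw|^2}{W''(b)}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:density}, the rescaled sets $Z_j$ eventually avoid each compact subset of $B$. After shrinking $B$, the functions $v_j:=\tilde\eps_j^{\,-\sigma}(\tilde u_j-b)\chi_B$ are uniformly bounded, by \eqref{eq:decay}. By \eqref{eq:EL},
\[
4\tilde\eps_j^{\,\sigma}Lv_j+V_jv_j=-4\int_{B^c}(b-\tilde u_j(y))K(\cdot-y)\,dy\quad\text{in }B,
\]
where $V_j\to W''(b)$ uniformly. The right-hand side converges locally uniformly to $-4Lw$. Apply \eqref{eq:linear} to $v_j+4Lw(x)/W''(b)$ in a small ball $B_R(x)$, and let $j\to+\infty$ and then $R\searrow0$. We find that $v_j\to-4Lw/W''(b)$ locally uniformly, which gives the result.
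\end{proof}

\subsection{Convergence of the perimeters}

The following quantity measures how far $u$ is from being monotone in every direction:
\[
N(x,\lambda):=\int_{S^{n-1}}(\partial_eu)^+(B_\lambda(x))\;(\partial_eu)^-(B_\lambda(x))\,de.
\]

\begin{lemma}\label{lem:BV}
If $B_{2R}(x_0)\subset\Omega$ and $\lambda\le R/2$, then
\begin{equation}\label{eq:BV}
|Du|(B_R(x_0))\le CR^{n-1}\qquad\text{and}\qquad\int_{B_{R/2}(x_0)}N(x,\lambda)\,dx\le C\lambda^{2n+\sigma}R^{n-2-\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
Assume that $x_0=0$. Take $\varphi\in C_c^\infty(B_{2R})$ with $\varphi=1$ in $B_{3R/2}$ and $|\nabla\varphi|\le C/R$. For $e\in S^{n-1}$ and $|t|\le cR$, let $\Xi_t(x):=x+t\varphi(x)e$ and $u_t:=u\circ\Xi_t^{-1}$.

The Jacobian of $\Xi_t$ is $1+t\partial_e\varphi$. So $\int W(u_t)$ and $\int\zeta(u_t)$ are affine in $t$, the latter with slope $O(R^{n-1})$. After a change of variables, the kernel in $u_t(Q_\Omega)$ is
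\[
K(\Xi_t(x)-\Xi_t(y))\,(1+t\partial_e\varphi(x))\,(1+t\partial_e\varphi(y)).
\]
Its second derivative in $t$ is bounded by $CR^{-2}K(x-y)$ and vanishes outside $Q_{B_{2R}}$. By \eqref{eq:key} and \eqref{eq:bound},
\[
2\,\I(u_t-u)\le\J(u_t)+\J(u_{-t})-2\J(u)\le Ct^2R^{n-2-\sigma}.
\]

In $B_R$ we have $u_t=u(\cdot-te)$. Let $a^\pm:=\int_{B_R}(u_t-u)^\pm$. Then $|a^+-a^-|\le C|t|R^{n-1}$, since $|u|\le1$, and $a^+a^-\le CR^{n+\sigma}\I(u_t-u)\le Ct^2R^{2n-2}$. The inequality
\begin{equation}\label{eq:elem}
a^++a^-\le|a^+-a^-|+2\sqrt{a^+a^-}
\end{equation}
gives the first estimate. Similarly, with $a^\pm(x):=\int_{B_\lambda(x)}(u_t-u)^\pm$, we have
\[
\int_{B_{R/2}}a^+(x)a^-(x)\,dx\le C\lambda^{2n+\sigma}\I(u_t-u).
\]
We divide by $t^2$ and let $t\to0$. The second estimate follows from lower semicontinuity and Fatou's Lemma.
\end{proof}

We say that a ball $B=B_\ell(x)\subset\Omega$ is \emph{admissible} if $20\ell\le d(x)$, and we write $kB:=B_{k\ell}(x)$. We fix a standard mollifier $\eta_\lambda$ supported in $B_\lambda$.

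\begin{corollary}\label{cor:strict}
{\rm(a)} If $B$ is an admissible ball of radius $\ell$, then
\begin{equation}\label{eq:tubeloc}
|\{\rho<\lambda\}\cap3B|\le C\lambda\,\ell^{n-1}\qquad\text{for all }\lambda\ge\eps.
\end{equation}

{\rm(b)} Let $u_j$ be $\eps_j$-minimizers and let $B_{\ell_j}(x_j)$ be admissible. If $v_j:=\zeta(u_j(x_j+\ell_j\,\cdot))\to v$ in $L^1(B_4)$, then $|Dv_j|\rightharpoonup|Dv|$ as measures in $B_2$.
\end{corollary}

\begin{proof}
(a) It suffices to consider $C_*\eps\le\lambda\le\ell$. By \eqref{eq:lower} and \eqref{eq:BV}, a maximal family of disjoint balls of radius $\lambda$ centered in $Z\cap4B$ has at most $C(\ell/\lambda)^{n-1}$ elements. Their triples cover $\{\rho<\lambda\}\cap3B$.

(b) The measure $|Dv_j|$ is a dimensional multiple of $\int_{S^{n-1}}|\partial_ev_j|\,de$, and $(\partial_e\zeta(u))^\pm\le C(\partial_eu)^\pm$. By \eqref{eq:elem},
\[
|Dv_j|*\eta_\lambda\le|\nabla(v_j*\eta_\lambda)|+C\lambda^{-n}N_j(\cdot,\lambda)^{1/2},
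\]
where $N_j$ is computed for $u_j(x_j+\ell_j\,\cdot)$. By \eqref{eq:BV}, the last term is $O(\lambda^{\sigma/2})$ in $L^1(B_2)$, uniformly in $j$. Letting $j\to+\infty$ and then $\lambda\searrow0$, we see that every weak limit of $|Dv_j|$ is at most $|Dv|$. The opposite inequality is lower semicontinuity.
\end{proof}

\section{One-dimensional connections}\label{sec:1D}

In this section, $L$, $Q_D$ and $\langle\cdot,\cdot\rangle$ refer to dimension one. Let $A\subset\R$ be an open interval and let $w:\R\to[-1,1]$. We say that $w$ is a \emph{diffuse minimizer} in $A$ if, for every interval $D\Subset A$, it minimizes $\kappa\,w(Q_D)+\int_DW(w)$ given its values in $D^c$. We say that it is a \emph{sharp minimizer} in $A$ if $w\in BV_{\rm loc}(A;\{\pm1\})$ and the same holds among competitors with modulus $1$ in $D$.

If the limit in Lemma~\ref{lem:blowup} has the form $w(y\cdot e)$, with $H=\R^n$ or $H=\{y\cdot e>0\}$, then $w$ is a diffuse or sharp minimizer in $\R$ or $\R^+$. To see this, use a one-dimensional competitor in the box $(-R,R)^{n-1}\times D$, divide by $(2R)^{n-1}$ and let $R\to+\infty$. The interactions across the lateral faces are $O(R^{n-1-\sigma})$.

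The proofs of Lemma~\ref{lem:blowup} and of the results in Section~\ref{sec:interior} only use interior perturbations. So they apply to diffuse minimizers, with $P=0$, $\eps=1$ and no upper bound on the radii, and to their blow-downs.

For $t_0\in\R$, let $v_{t_0}:=\sgn(\cdot-t_0)-\sgn$. A direct computation gives
\begin{equation}\label{eq:transl}
\langle v_{t_0},v_{t_0}\rangle=\frac{16\,|t_0|^{1-\sigma}}{\sigma(1-\sigma)}=-2\langle\sgn,v_{t_0}\rangle.
\end{equation}
In other words, translating a step costs no energy.

\begin{lemma}\label{lem:sharp}
If a sharp minimizer $w$ in $A$ jumps at $t_0\in A$, then $w=\pm\sgn(\cdot-t_0)$ a.e.\ in the whole of $\R$.
\end{lemma}

\begin{proof}
We may assume that $t_0=0$ and that $f:=w-\sgn$ vanishes near $0$. Note that $f\ge0$ in $\R^-$ and $f\le0$ in $\R^+$. By \eqref{eq:transl}, for small $\delta>0$, replacing $w$ by $w+v_{\pm\delta}$ changes the energy by $2\kappa\langle f,v_{\pm\delta}\rangle$. The sum of these two changes is
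\[
-8\kappa\int_\R f(t)\int_0^\delta\big(|t+t'|^{-1-\sigma}-|t-t'|^{-1-\sigma}\big)\,dt'\,dt,
\]
which is negative unless $f=0$ a.e.
\end{proof}

\begin{lemma}\label{lem:diffuse}
Let $\sigma\in(\frac12,1)$.
\begin{itemize}
\item[(a)] Let $w$ be a monotone diffuse minimizer in $\R$ such that $Z=\{|w|\le\tau\}$ is nonempty. Then $\operatorname{diam}Z\le C$, $w$ connects $-1$ and $1$, and $\int_\R W(w)=\frac{1-\sigma}\sigma\,c_\star$.
\item[(b)] Let $w$ be a diffuse minimizer in $\R^+$ with $w=\gamma\in[-1,1]$ in $\R^-$. Then $b:=w(+\infty)$ exists, $b\in\{\pm1\}$, and $\int_{\R^+}W(w)=\frac{1-\sigma}\sigma\,\Psi(b,\gamma)$.
\item[(c)] We have $c_\star\in(0,+\infty)$. Also, $\Psi$ is continuous and $0=\Psi(b,b)\le\Psi(b,\gamma)\le\Psi(b,-b)=c_\star$.
\end{itemize}
\end{lemma}

\begin{proof}
\step1 ($Z$ is bounded). In case (a), Lemma~\ref{lem:density} and monotonicity give $\operatorname{diam}Z\le C$. Up to a reflection, $w$ is nondecreasing.

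In case (b), suppose that $Z\ni t_j\to+\infty$. Every limit of $w(t_j\,\cdot)$ is a sharp minimizer in $\R^+$, and it jumps at $1$ by Lemma~\ref{lem:density}. By Lemma~\ref{lem:sharp}, $|\gamma|=1$, say $\gamma=-1$, and the limit is $\sgn(\cdot-1)$. The convergence is locally uniform in $\R^+\setminus\{1\}$. Hence, for every large $t\in Z$, we have $w(t/2)<-\tau$, and $w>\tau$ in $[2t,8t]$. Fix such a $t$, and let $t'$ be the first point of $Z$ after $2t$. Then $t'>8t$ and $w>\tau$ in $[2t,t')$, which contradicts $w(t'/2)<-\tau$.

\step2 ($w$ minimizes $\RR$). By Step~1 and \eqref{eq:decay}, the function $v:=w-S$ satisfies $|v(t)|\le C_w(1+|t|)^{-\sigma}$, for the appropriate step $S$ in \eqref{eq:cell}. In particular, $v\in L^2(\R)$.

Let $D_T:=\{t\in A:\ 1/T<|t|<T\}$ and $v_T:=v\chi_{D_T}$. Comparing $w$ with $w-v_T$, we obtain
\begin{align*}
\langle v_T,v_T\rangle&\le-4\int_{D_T}v\,L(w-v_T)\,dt\\
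&\le C_w\int_{D_T}(1+|t|)^{-\sigma}\Big[(|t|-1/T)^{-\sigma}+T^{-\sigma}(T-|t|)^{-\sigma}\Big]\,dt\le C_w,
\end{align*}
because $2\sigma>1$. Thus $v\in H^s(\R)$.

For any admissible function $S+f$, we have
\begin{equation}\label{eq:R}
\RR(S+f)=\kappa\langle f,f\rangle+\frac{4\kappa}\sigma\big(S(1)-S(-1)\big)\int_A\frac{f(t)\sgn t}{|t|^\sigma}\,dt+\int_AW(S+f)\,dt.
\end{equation}
This is continuous in $H^s$: the function $|t|^{-\sigma}$ is in $L^2$ at infinity and in $L^{2/(1+\sigma)}$ near the origin, and $H^s\subset L^{2/(1-\sigma)}$. Since $s<\frac12$, we have $f\chi_{D_T}\to f$ in $H^s$ whenever $f\in H^s(\R)$ vanishes outside $A$. So, for every admissible $\tilde w$,
\[
\RR(w)\le\RR\big(w+(\tilde w-w)\chi_{D_T}\big)\to\RR(\tilde w).
\]

\step3 (Scaling). Let $p:=\int_AW(w)$. Then $\RR(w(\cdot/\lambda))=\lambda^{1-\sigma}(\RR(w)-p)+\lambda p$, and this is minimal at $\lambda=1$. Therefore $p=-\frac{1-\sigma}\sigma\RR(w)$, which proves (a) and (b).

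\step4 (Proof of (c)). By \cite[Theorem~2]{PSV}, there exists an increasing diffuse minimizer in $\R$ with limits $\pm1$. So (a) gives $c_\star\in(0,+\infty)$. When $A=\R$, the functional $\RR$ is invariant under translations, by \eqref{eq:transl}, and its infimum can be computed with $w-\sgn$ compactly supported. Hence $\Psi(1,-1)=c_\star$, and $\Psi(-1,1)=c_\star$ by reflection.

When $A=\R^+$, the class of admissible $f$ in \eqref{eq:R} does not depend on $\gamma$, and $bf\le0$. This gives $0=\Psi(b,b)\le\Psi(b,\gamma)\le\Psi(b,-b)$. Finally, $\Psi(b,\cdot)$ is a finite supremum of affine functions on $[-1,1]$. It is convex and lower semicontinuous, hence continuous.
\end{proof}

\section{Behavior near the boundary and proof of Theorem~\ref{thm:per}}\label{sec:boundary}

\subsection{Tangential oscillations}

We cover $\partial\Omega$ by finitely many charts. In each of them, after a rotation, $\Omega=\{x_n>f(x')\}$ with $f\in C^2$. We set $X(y):=(y',y_n+f(y'))$ and $U:=u\circ X$.

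\begin{lemma}\label{lem:tangential}
There exists $\alpha\in(0,\beta]$ such that the following holds. Let $A\subset\R^{n-1}$ be a compact subset of the base of a chart, and let $i\le n-1$. Then, for every $\eps$-minimizer, every small $r$ and every $|t|\le r$,
\[
\int_{A\times(0,r)}|U(y+te_i)-U(y)|\,dy\le Cr^{1+\alpha}.
\]
\end{lemma}

\begin{proof}
Let $M:=r^{-\theta}$, with $\theta>0$ small, and let $R:=Mr$ and $\lambda:=M^{\sigma/4}r$. Fix $z=X(z',0)$, with $z'$ near $A$, and let $A_z:=z'+(-R,R)^{n-1}$. Take a cutoff $\varphi$ equal to $1$ in $A_z\times(-R,R)$, supported in the double cube, with $|\nabla\varphi|\le C/R$. Define $\Xi$ by $\Xi(X(y)):=X(y+t\varphi(y)e_i)$. This map preserves $\Omega$, is the identity outside a ball $B=B_{CR}(z)$, and satisfies $|D\Xi-{\rm Id}|\le C/M$.

Let $w:=u\circ\Xi$ in $\Omega$ and $w:=g$ in $\Omega^c$. By a change of variables and \eqref{eq:bound}, composing $u$ with $\Xi$ in all of $\R^n$ changes the expression defining $\J$ by at most $CR^{n-\sigma}/M$. Restoring the exterior datum costs at most
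\[
C\int_{B\setminus\Omega}|g\circ\Xi-g|\,d^{-\sigma}\,dy\le CR^{n-\sigma}O_z^{1-\sigma},\qquad O_z:=O(z,CR).
\]
Here we used that $\int_{B\setminus\Omega}|g\circ\Xi-g|\le CR^nO_z$, and we split the integral at $d=RO_z$. By \eqref{eq:key},
\[
\I(w-u)\le CR^{n-\sigma}\big(M^{-1}+O_z^{1-\sigma}\big).
\]

Divide $A_z$ into about $(R/\lambda)^{n-1}$ cubes $Q$ with side comparable to $\lambda$, and let
\[
a_Q^\pm:=\int_{Q\times(0,r)}(U(y+te_i)-U(y))^\pm\,dy.
\]
Then $|a_Q^+-a_Q^-|\le Cr^2\lambda^{n-2}$ and $\sum_Qa_Q^+a_Q^-\le C\lambda^{n+\sigma}\I(w-u)$. By \eqref{eq:elem} and the Cauchy--Schwarz inequality,
\begin{align*}
\frac1{rR^{n-1}}\sum_Q(a_Q^++a_Q^-)&\le\frac{Cr}\lambda+\frac Cr\,\lambda^{\frac{1+\sigma}2}R^{\frac{1-\sigma}2}\big(M^{-1}+O_z^{1-\sigma}\big)^{1/2}\\
&\le CM^{-\sigma/4}+CM\,O_z^{\frac{1-\sigma}2}.
\end{align*}
We integrate in $z'$, using \eqref{eq:g} and Jensen's inequality. This bounds the integral in the statement by $Cr\big(M^{-\sigma/4}+M(Mr)^{\beta(1-\sigma)/2}\big)$, which suffices if $\theta$ is small.
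\end{proof}

\begin{corollary}\label{cor:good}
For every $\eps$-minimizer $u$ and every small $r$, there exists a set $\Gamma(u,r)\subset\partial\Omega$, with $\HH(\Gamma(u,r))\le Cr^{\alpha/3}$, such that the following holds.

Let $u_j(z_j+r_j\,\cdot)$ be a blow-up sequence with $z_j\in\partial\Omega\setminus\Gamma(u_j,r_j)$. Then, up to a subsequence, $z_j\to z$, $g_0(z_j)\to\gamma$, and the sequence converges in $L^1_{\rm loc}(\R^n)$ to $w(y\cdot\nu(z))$. Here $w$ is a diffuse or sharp minimizer in $\R^+$, according to the case, and $w=\gamma$ in $\R^-$. Moreover, for every $R>0$,
\begin{equation}\label{eq:g0}
r_j^{1-n}\int_{\partial\Omega\cap B_{Rr_j}(z_j)}|g_0-\gamma|\,d\HH\to0.
\end{equation}
\end{corollary}

\begin{proof}
Partition $\partial\Omega$ into pieces compactly contained in the charts. For $z=X(z',0)$, let
\begin{align*}
\vartheta(z,\lambda):={}&O(z,\lambda)+\lambda^{1-n}\int_{\partial\Omega\cap B_\lambda(z)}|g_0-g_0(z)|\,d\HH\\
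&+\lambda^{-n-1}\sum_{i=1}^{n-1}\int_{-\lambda}^\lambda\int_{\{|y'-z'|<\lambda,\ 0<y_n<\lambda\}}|U(y+te_i)-U(y)|\,dy\,dt.
\end{align*}
If $\tilde z\in\partial\Omega\cap B_\lambda(z)$, then $|g_0(\tilde z)-g_0(z)|\le C(O(z,\lambda)+O(\tilde z,2\lambda))$. So \eqref{eq:g} and Lemma~\ref{lem:tangential} give $\int_{\partial\Omega}\vartheta(z,\lambda)\,d\HH\le C\lambda^\alpha$. The set
\[
\Gamma(u,r):=\{z:\ \vartheta(z,r|\ln r|)>r^{\alpha/2}\}
\]
therefore satisfies the bound on the measure.

For $z_j\notin\Gamma(u_j,r_j)$, rescale by $r_j$ the three integrals in $\vartheta(z_j,r_j|\ln r_j|)$. They become integrals over regions of size $|\ln r_j|$, and are at most $r_j^{\alpha/2}|\ln r_j|^{n+1}\to0$. The first shows that the rescaled exterior data converge to $\gamma$, and the second gives \eqref{eq:g0}. The rescaled charts converge in $C^1_{\rm loc}$ to a linear map, so the third shows that the limit is invariant under translations parallel to $\partial H$. We conclude by Lemma~\ref{lem:blowup}.
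\end{proof}

\subsection{Summation over the scales}

We fix a Whitney covering of $\Omega$ by balls $B^i=B_{\ell_i}(x^i)$ with $\ell_i=d(x^i)/20$, such that the balls $3B^i$ have bounded overlap. We also fix a partition of unity $0\le\varphi^i\in C_c^\infty(B^i)$ with $|\nabla\varphi^i|\le C/\ell_i$. At most $C\ell^{1-n}$ of these balls have radius in $[\ell,2\ell]$. In particular, by \eqref{eq:BV},
\begin{equation}\label{eq:strip}
|D\zeta(u)|(\Omega\cap\{\lambda\le d\le4\lambda\})\le C\qquad\text{for all }\lambda>0.
\end{equation}

We say that $B^i$ is \emph{active} if $2B^i$ meets $Z$. For $\ell_i$ small, let $r\in(\ell_i/2,\ell_i]$ be a power of $2$, and let $z^i$ be the projection of $x^i$ onto $\partial\Omega$. We say that $B^i$ is \emph{bad} if $\partial\Omega\cap B_r(z^i)\subset\Gamma(u,r)$, and \emph{good} otherwise. By Corollary~\ref{cor:good}, for small $\delta$,
\begin{equation}\label{eq:bad}
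\sum_{B^i\text{ bad},\ \ell_i\le\delta}\ell_i^{n-1}\le C\delta^{\alpha/3}.
\end{equation}

Given a continuous function $\psi:\{\pm1\}\times[-1,1]\to\R$, we set, for $z\in\partial\Omega$ and small $t>0$,
\[
\Theta(z,t):=\sum_{b=\pm1}\psi(b,g_0(z))\,\frac{1+b\,\zeta(u(z+t\nu(z)))}2.
\]
For Lipschitz functions $\varphi$ supported near $\partial\Omega$, we define
\[
T_\psi^u(\varphi):=-\int_{\partial\Omega}\int_0^{\delta_0}\Theta(z,t)\,\partial_t\big[\varphi(z+t\nu(z))\big]\,dt\,d\HH(z),
\]
where $\delta_0$ is the width of a fixed tubular neighborhood containing the support of $\varphi$.

Let $k$ be smooth and nonincreasing, with $k=1$ in $[0,1]$ and $k=0$ in $[2,+\infty)$, and set $k_\lambda:=k(d/\lambda)$. Then
\begin{equation}\label{eq:T}
|T_\psi^u(k_\lambda)|\le C\qquad\text{for all small }\lambda.
\end{equation}
If $\varphi$ is supported in $B^i$ and $|\nabla\varphi|\le C/\ell_i$, then $|T_\psi^u(\varphi)|\le C\ell_i^{n-1}$. If in addition $B^i$ is not active, then $T_\psi^u(\varphi)=0$, because $\Theta$ does not depend on $t$ in $B^i$. On good active balls, $T_\psi^u$ measures the area of the interface:

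\begin{lemma}\label{lem:whitney}
Let $u_j$ be $\eps_j$-minimizers. For each $j$, take a good active ball for $u_j$, whose radius $\ell_j$ satisfies $\ell_j\to0$ and $\eps_j/\ell_j\to0$. Let $\varphi_j$ be supported in this ball, with $|\nabla\varphi_j|\le C/\ell_j$. Then, up to a subsequence, there exists $\gamma\in\{\pm1\}$ such that
\[
T_\psi^{u_j}(\varphi_j)=\frac{\psi(-\gamma,\gamma)-\psi(\gamma,\gamma)}2\int\varphi_j\,d|D\zeta(u_j)|+o(\ell_j^{n-1}).
\]
\end{lemma}

\begin{proof}
We apply Corollary~\ref{cor:good} with the points and the dyadic radii given by the definition of good ball. We obtain a sharp minimizer $w$ in $\R^+$, equal to $\gamma$ in $\R^-$. The balls are active, so $w$ is not constant in $\R^+$, by Lemma~\ref{lem:density}. By Lemma~\ref{lem:sharp}, $\gamma\in\{\pm1\}$ and $w=-\gamma\sgn(\cdot-t_0)$ for some $t_0>0$.

After rescaling, $\varphi_j$ converges uniformly to some $\varphi$, with weak-$*$ convergence of the gradients, and the coordinates $(z,t)$ converge in $C^1_{\rm loc}$ to Cartesian ones. By \eqref{eq:g0}, the rescaled quantity $T_\psi^{u_j}(\varphi_j)$ converges to
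\[
-\int_H\psi(w(t),\gamma)\,\partial_t\varphi=\big(\psi(-\gamma,\gamma)-\psi(\gamma,\gamma)\big)\int_{\{t=t_0\}}\varphi\,d\HH.
\]
By Corollary~\ref{cor:strict}(b), the rescaled integral $\int\varphi_j\,d|D\zeta(u_j)|$ converges to $2\int_{\{t=t_0\}}\varphi\,d\HH$.
\end{proof}

\begin{proposition}\label{prop:global}
Every $\eps$-minimizer satisfies
\begin{equation}\label{eq:global}
|D\zeta(u)|(\Omega\cap\{d>\eps\})\le C,\qquad\sum_{B^i\text{ active},\ \ell_i\ge C_*\eps}\ell_i^{n-1}\le C,
\end{equation}
and
\begin{equation}\label{eq:tube}
|\{\rho<\lambda\}|\le C\lambda\qquad\text{for all }\lambda\ge\eps.
\end{equation}
\end{proposition}

\begin{proof}
Let $\psi(b,\gamma):=|b-\gamma|$ and $\xi>0$. Let $\varphi:=k_\delta-k_{M\eps}$, where $2M\eps<\delta$. By Lemma~\ref{lem:whitney} and an argument by contradiction, if $\delta$ is small and $M$ is large, depending on $\xi$, then
\[
\int\varphi\varphi^i\,d|D\zeta(u)|\le T_\psi^u(\varphi\varphi^i)+\xi\,\ell_i^{n-1}
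\]
for every good active ball that meets the support of $\varphi$. For inactive balls, both the integral and $T_\psi^u(\varphi\varphi^i)$ vanish. For bad balls, both are $O(\ell_i^{n-1})$.

Let $\Sigma$ be the sum of $\ell_i^{n-1}$ over the active balls that meet the support of $\varphi$. Summing over $i$, and using \eqref{eq:bad} and \eqref{eq:T}, we get
\[
\int\varphi\,d|D\zeta(u)|\le T_\psi^u(\varphi)+C\delta^{\alpha/3}+\xi\Sigma\le C+\xi\Sigma.
\]
On the other hand, by \eqref{eq:lower} and \eqref{eq:strip},
\[
\Sigma\le C|D\zeta(u)|(\Omega\cap\{M\eps/2<d<4\delta\})\le C\int\varphi\,d|D\zeta(u)|+C.
\]
These constants do not depend on $\xi$, $\delta$ or $M$. We fix $\xi$ small, and then $\delta$ and $M$, and obtain $\int\varphi\,d|D\zeta(u)|\le C$. The rest of $\{d>\eps\}$ consists of a bounded number of strips as in \eqref{eq:strip}, and so does all of it if $2M\eps\ge\delta$. This proves the first bound in \eqref{eq:global}, and the second follows from \eqref{eq:lower}.

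For \eqref{eq:tube}, note that $|\Omega\cap\{d\le4\lambda\}|\le C\lambda$, and argue in $\{d>4\lambda\}$ as in Corollary~\ref{cor:strict}(a), using \eqref{eq:global}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:per}}

\begin{proof}[Proof of Theorem~\ref{thm:per}]
The statement does not involve $W$, so we fix any admissible potential. Given $\bar u\in\U_1$, Lemma~\ref{lem:localize} with $\delta=0$ provides $\eps$-minimizers $u_\eps\to\bar u$. Then $\zeta(u_\eps)\to\bar u$, and \eqref{eq:global} gives $|D\bar u|(\Omega)\le C$ by lower semicontinuity.
\end{proof}

\section{Computation of the potential energy}\label{sec:potential}

Let
\[
\varpi_\eps:=\eps^{2\sigma}\ \text{ if }\sigma<\tfrac12,\qquad
\varpi_\eps:=\eps|\ln\eps|\ \text{ if }\sigma=\tfrac12,\qquad
\varpi_\eps:=\tfrac{1-\sigma}\sigma\,\eps\ \text{ if }\sigma>\tfrac12.
\]
This section proves the following result.

\begin{theorem}\label{thm:potential}
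Let $\eps_j\to0$, and let $u_j$ be $\eps_j$-minimizers converging to $\bar u$ in $L^1(\Omega)$. Then $\bar u\in BV(\Omega;\{\pm1\})$ and
\[
\G(\bar u)\le\liminf_{j\to+\infty}\frac1{\varpi_{\eps_j}}\int_\Omega W(u_j)\,dx\le\limsup_{j\to+\infty}\frac1{\varpi_{\eps_j}}\int_\Omega W(u_j)\,dx\le\G^+(\bar u)<+\infty.
\]
\end{theorem}

The first assertion follows from \eqref{eq:bound} and \eqref{eq:global}. We write $E:=\{\bar u=1\}$.

\subsection{The case $s\in(0,\frac14)$}

If $\bar u$ is not a.e.\ constant in any neighborhood of $x\in\Omega$, then $\rho_j(x)\to0$. By \eqref{eq:tube} and Fatou's Lemma, such points form a null set. So Lemma~\ref{lem:outer} gives
\[
\eps_j^{-2\sigma}W(u_j)\to\frac{8|L\bar u|^2}{W''(\bar u)}\qquad\text{a.e.\ in }\Omega.
\]
By \eqref{eq:decay}, the left-hand side is at most $C(\eps_j+\rho_j)^{-2\sigma}$. By \eqref{eq:tube}, this is bounded in $L^p(\Omega)$ for $1<p<\frac1{2\sigma}$. Vitali's Theorem now proves Theorem~\ref{thm:potential} for $\sigma<\frac12$.

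\subsection{Interior contribution for $s\in[\frac14,\frac12)$}

When $\sigma=\frac12$, all the scales between $\eps$ and $1$ contribute, and we isolate one at a time. To this end, fix $0\le\Phi\in C_c(\R^+)$ with $\int_0^\infty\Phi(t)t^{-2}\,dt=1$, and let $\Phi(0):=0$. We treat together the following two situations:
\begin{itemize}
\item[(I)] $\sigma>\frac12$, $r_j:=\eps_j$, $q_j:=W(u_j)/\eps_j$, $a:=\frac{1-\sigma}\sigma c_\star$ and $p:=2\sigma$;
\item[(II)] $\sigma=\frac12$, $r_j$ is any sequence with $r_j\to0$ and $\eps_j/r_j\to0$, $q_j:=r_j^{-1}\Phi(r_jW(u_j)/\eps_j)$, $a:=c_1+c_{-1}$ and $p:=\frac32$.
\end{itemize}
In (II), $q_j$ vanishes where $\rho_j\ge Cr_j$, by \eqref{eq:decay}. Hence, in both situations, $p\in(1,2)$ and
\begin{equation}\label{eq:q}
0\le q_j\le Cr_j^{-1}(1+\rho_j/r_j)^{-p}.
\end{equation}
With \eqref{eq:tubeloc}, this gives, for an admissible ball $B$ of radius $\ell$ and for $M\ge1$,
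\begin{equation}\label{eq:qloc}
\int_{3B}q_j\,dx\le C\ell^{n-1}\qquad\text{and}\qquad\int_{3B\cap\{\rho_j\ge Mr_j\}}q_j\,dx\le CM^{1-p}\ell^{n-1}.
\end{equation}

Suppose that a blow-up sequence at scale $r_j$ converges to $w(y\cdot e)$. Then $r_jq_j(x_j+r_jy)$ converges to a function $q_w(y\cdot e)$, locally uniformly in $H$ away from the jumps of $w$. In (I), this follows from \eqref{eq:holder}, and $q_w=W(w)$. In (II), it follows from Lemma~\ref{lem:outer}. In that case, suppose that $w$ is a step function on $\R$ with a single jump, of height $\Delta$, at $t_0$. The operator $L$ of $\R^n$, applied to $w(y\cdot e)$, has modulus $2\kappa\Delta|t-t_0|^{-1/2}$, where $t=y\cdot e$. Thus
\[
q_w(t)=\Phi\left(\frac{c_{w(t)}\Delta^2}{4|t-t_0|}\right),\qquad\text{and we note that }\int_0^\infty\Phi(c/t)\,dt=c\ \text{ for }c\ge0.
\]

Define $\psi^\pm:=\frac{1-\sigma}\sigma\Psi$ in (I). In (II), fix an integer $m\ge1$ and define
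\[
\psi^-(b,\gamma):=\frac{c_b(b-\gamma)^2}4,\qquad\psi^+(b,\gamma):=\psi^-(b,\gamma)+c_{-b}\Big(\frac{1-b\gamma}2\Big)^m.
\]
Lemmata~\ref{lem:sharp} and~\ref{lem:diffuse} give the following facts. If $w$ is a monotone minimizer in $\R$ that connects $-1$ and $1$, then
\begin{equation}\label{eq:line}
\int_\R q_w\,dt=a.
\end{equation}
If $w$ is a minimizer in $\R^+$ with $w=\gamma$ in $\R^-$, then $b:=w(+\infty)\in\{\pm1\}$ exists and
\begin{equation}\label{eq:half}
\psi^-(b,\gamma)\le\int_{\R^+}q_w\,dt\le\psi^+(b,\gamma).
\end{equation}
Finally, for $\gamma\in\{\pm1\}$,
\begin{equation}\label{eq:jump}
\psi^-(-\gamma,\gamma)-\psi^-(\gamma,\gamma)\le a=\psi^+(-\gamma,\gamma)-\psi^+(\gamma,\gamma).
\end{equation}

\begin{proposition}\label{prop:interior}
Let $B_{\ell_j}(x_j)$ be admissible balls with $r_j/\ell_j\to0$. Let $\varphi_j$ be supported in $B_{\ell_j}(x_j)$, with $|\nabla\varphi_j|\le C/\ell_j$. Then
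\[
\int\varphi_jq_j\,dx=\frac a2\int\varphi_j\,d|D\zeta(u_j)|+o(\ell_j^{n-1}).
\]
\end{proposition}

\begin{proof}
The statement and the estimates we use are scale invariant, so we assume that $x_j=0$ and $\ell_j=1$. Up to a subsequence, $\zeta(u_j)\to v$ in $L^1(B_4)$ and $\varphi_j$ converges uniformly. Let $h_j:=|\nabla(\zeta(u_j)*\eta_{r_j})|$. Since $h_j\le|D\zeta(u_j)|*\eta_{r_j}$, Corollary~\ref{cor:strict}(b) and lower semicontinuity show that both $h_j\,dx$ and $|D\zeta(u_j)|$ converge to $|Dv|$ in $B_2$. So it suffices to prove that
\[
\int\varphi_jf_j\,dx\to0,\qquad\text{where }f_j:=q_j-\frac a2h_j.
\]

We have $h_j\le C/r_j$, and $h_j=0$ where $\rho_j>r_j$. Hence $|f_j|$ satisfies \eqref{eq:q} and \eqref{eq:qloc} in $B_3$. Fix $M\ge2$ and let $\hat f_j:=f_j*\eta_{Mr_j}$. Then
\begin{equation}\label{eq:int1}
\left|\int\varphi_jf_j\right|\le C\int_{B_1}|\hat f_j|+CMr_j\le C\int_{B_1\cap\{\rho_j<2Mr_j\}}|\hat f_j|+CM^{1-p}+CMr_j.
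\end{equation}
By \eqref{eq:BV}, the set of $x\in B_1$ with $N_j(x,r_j|\ln r_j|)>r_j^{2n-3/2}$ has measure $o(r_j)$. Its contribution to \eqref{eq:int1} is $o(1)$, because $|\hat f_j|\le C/r_j$. The remaining points of $B_1\cap\{\rho_j<2Mr_j\}$ have measure at most $CMr_j$. We claim that every sequence $y_j$ of such points satisfies
\begin{equation}\label{eq:int2}
\limsup_{j\to+\infty}r_j|\hat f_j(y_j)|\le CM^{-p}.
\end{equation}
Given this, \eqref{eq:int1} is at most $CM^{1-p}+o(1)$, and we conclude by letting $M\to+\infty$.

To prove \eqref{eq:int2}, let $\tilde w$ be a limit of $u_j(y_j+r_j\,\cdot)$. For these rescaled functions, $N(0,|\ln r_j|)\le r_j^{1/2}$. By lower semicontinuity, $\partial_e\tilde w$ has a sign in $\R^n$ for a.e.\ direction $e$, and hence for all directions. The closed convex cone $\{e:\ \partial_e\tilde w\ge0\}$ and its opposite cover $\R^n$, so this cone contains a half-space. Therefore $\tilde w(y)=w(y\cdot e)$ for some unit vector $e$ and some nondecreasing $w$.

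Since $\rho_j(y_j)<2Mr_j$, Lemma~\ref{lem:density} in (II), and \eqref{eq:holder} with Lemma~\ref{lem:diffuse}(a) in (I), show that $w$ connects $-1$ and $1$. The functions $r_jf_j(y_j+r_jy)$ are bounded and converge a.e.\ to a function $f(y\cdot e)$. The part of $f$ coming from $h_j$ has integral $-a$, because $\zeta(w)$ increases from $-1$ to $1$. So $\int_\R f=0$, by \eqref{eq:line}. Moreover, $|f(t)|\le C(1+|t-t_0|)^{-p}$ for some $t_0$, because the transition set of $w$ has diameter at most $C$.

Let $\bar\eta_M$ be the one-dimensional marginal of $\eta_M$. Then
\begin{align*}
r_j|\hat f_j(y_j)|&\to\left|\int_\R f(t)\big(\bar\eta_M(t)-\bar\eta_M(t_0)\big)\,dt\right|\\
&\le\frac CM\int_\R\frac{\min\{1,|t|/M\}}{(1+|t|)^p}\,dt\le CM^{-p}.\qedhere
\end{align*}
\end{proof}

\subsection{Contribution near the boundary for $s\in[\frac14,\frac12)$}

\begin{proposition}\label{prop:total}
In {\rm(I)} and {\rm(II)}, every limit point of $\int_\Omega q_j\,dx$ lies between the two numbers
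\[
a\per(E,\Omega)+\int_{\partial\Omega}\psi^\pm(\bar u,g_0)\,d\HH.
\]
\end{proposition}

\begin{proof}
We prove the upper bound, with $\psi:=\psi^+$ and $T_j:=T_\psi^{u_j}$. The lower bound is obtained in the same way, with $\psi^-$ and the inequalities reversed. We pass to a subsequence along which $\int_\Omega q_j$ converges. For $\delta$ small and $M$ large, we write
\[
1=(1-k_\delta)+\varphi+k_{Mr_j},\qquad\varphi:=k_\delta-k_{Mr_j}\ge0.
\]

\step1 (Away from the boundary). By Proposition~\ref{prop:interior} and Corollary~\ref{cor:strict}(b), applied to finitely many fixed balls,
\begin{equation}\label{eq:s1}
\int_\Omega(1-k_\delta)q_j\,dx\to\frac a2\int_\Omega(1-k_\delta)\,d|D\bar u|.
\end{equation}

\step2 (Intermediate distances). Let $\xi>0$. If $\delta$ is small and $M$ and $j$ are large, depending on $\xi$, then
\[
\int\varphi\varphi^iq_j\,dx\le T_j(\varphi\varphi^i)+\xi\,\ell_i^{n-1}
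\]
for every good active ball that meets the support of $\varphi$. Otherwise, a sequence of counterexamples would contradict Lemma~\ref{lem:whitney}, Proposition~\ref{prop:interior} and \eqref{eq:jump}.

For bad balls, both the integral and $T_j(\varphi\varphi^i)$ are $O(\ell_i^{n-1})$, by \eqref{eq:qloc}. For inactive balls, $T_j(\varphi\varphi^i)=0$ and $\rho_j\ge\ell_i$ in $B^i$, so that $\int_{B^i}q_j\le C(r_j/\ell_i)^{p-1}\ell_i^{n-1}$. We sum over $i$, using \eqref{eq:bad} and \eqref{eq:global}, and find that
\begin{equation}\label{eq:s2}
\int_\Omega\varphi q_j\,dx\le T_j(k_\delta)-T_j(k_{Mr_j})+C\big(\xi+\delta^{\alpha/3}+M^{1-p}\big).
\end{equation}

\step3 (The boundary layer). For $z\in\partial\Omega$, let $\Pi_j(z)$ be the pair of functions
\[
t\mapsto\big(r_jq_j(z+r_jt\nu(z)),\ \Theta_j(z,r_jt)\big),
\]
set equal to zero for $r_jt>\delta_0$. These pairs lie in a fixed ball of $L^\infty(\R^+)^2$, which is compact and metrizable in the weak-$*$ topology. Up to a subsequence, the images under $\Pi_j$ of the measure $\HH$ on $\partial\Omega$ converge to a finite measure $\mu$. The functional
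\[
D_M(q,\Theta):=\int_0^\infty\Big(q(t)\,k(t/M)+\Theta(t)\,\frac{k'(t/M)}M\Big)\,dt
\]
is weak-$*$ continuous, and the Jacobian of $(z,t)\mapsto z+t\nu(z)$ is $1+O(t)$. Thus
\begin{equation}\label{eq:s3}
\int_\Omega k_{Mr_j}q_j\,dx-T_j(k_{Mr_j})\to\int D_M\,d\mu.
\end{equation}

Since $\HH(\Gamma(u_j,r_j))\to0$, each point $(q,\Theta)$ in the support of $\mu$ is a subsequential limit of $\Pi_j(z_j)$, for some $z_j\notin\Gamma(u_j,r_j)$. We apply Corollary~\ref{cor:good}, recalling that the convergence is locally uniform in $H$ away from the jumps. We obtain a minimizer $w$ in $\R^+$, with exterior value $\gamma$, such that $q=q_w$ and $\Theta(t)\to\psi(w(+\infty),\gamma)$ as $t\to+\infty$.

By \eqref{eq:half}, $D_M$ is then bounded on the support of $\mu$, uniformly in $M$. As $M\to+\infty$, it converges there to $\int_{\R^+}q_w-\psi(w(+\infty),\gamma)\le0$. By dominated convergence, $\lim_{M\to+\infty}\int D_M\,d\mu\le0$.

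\smallskip\noindent\underline{\bf Conclusion}. Note that $T_j(k_\delta)\to T_\psi^{\bar u}(k_\delta)$. We add \eqref{eq:s1}, \eqref{eq:s2} and \eqref{eq:s3}, and let $j\to+\infty$ and then $M\to+\infty$. This gives
\[
\lim_{j\to+\infty}\int_\Omega q_j\,dx\le\frac a2\int_\Omega(1-k_\delta)\,d|D\bar u|+T_\psi^{\bar u}(k_\delta)+C(\xi+\delta^{\alpha/3}).
\]
Since $\bar u\in BV(\Omega)$, the trace theorem shows that $T_\psi^{\bar u}(k_\delta)\to\int_{\partial\Omega}\psi(\bar u,g_0)\,d\HH$ as $\delta\searrow0$. We let $\delta\searrow0$ and then $\xi\searrow0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:potential}}

\begin{proof}[Proof of Theorem~\ref{thm:potential}]
The case $\sigma<\frac12$ was treated above, and the case $\sigma>\frac12$ is Proposition~\ref{prop:total} in situation (I).

Let $\sigma=\frac12$ and $A_j(r):=r^{-1}\int_\Omega\Phi(rW(u_j)/\eps_j)\,dx$. By the normalization of $\Phi$,
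\[
\frac1{\eps_j}\int_\Omega W(u_j)\,dx=\int_0^\infty A_j(r)\,\frac{dr}r.
\]
We have $A_j(r)=0$ for $r\le c\,\eps_j$. Also, $A_j(r)\le C\min\{1,1/r\}$, by \eqref{eq:decay} and \eqref{eq:tube}.

Proposition~\ref{prop:total} holds for every subsequence, every choice of $r_j$ as in (II), and every $m$. Its lower bound is $\G(\bar u)$, and its upper bound tends to $\G^+(\bar u)$ as $m\to+\infty$. Hence, for every $\xi>0$, there exists $M$ such that, for all large $j$,
\[
\G(\bar u)-\xi\le A_j(r)\le\G^+(\bar u)+\xi\qquad\text{whenever }M\eps_j\le r\le1/M.
\]
The other values of $r$ contribute at most $C(1+\ln M)$ to the integral. We conclude by dividing by $|\ln\eps_j|$.
\end{proof}

\section{Asymptotic development and proof of Theorems~\ref{thm:min} and~\ref{thm:gamma}}\label{sec:final}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
If $v_j\to\bar u\notin\U_1$, then $\liminf\F_{\eps_j}(v_j)\ge\F(\bar u)>m_1$ by Fatou's Lemma, and (1) follows.

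Now fix $\bar u\in\U_1$, and take $\delta\ge0$ and $Y$ as in Lemma~\ref{lem:localize}. Write $\lambda:=\eps^{-\sigma}$, let $\mu(\lambda):=\min\J$, and let $u^\lambda$ be any minimizer. The function $\mu$ is a minimum of affine functions of $\lambda$. So it is concave, and $\mu'(\lambda)=\int_\Omega W(u^\lambda)$ at each point of differentiability. Since $\mu(+\infty)=m_1$, we obtain
\begin{equation}\label{eq:envelope}
m_1-\mu(\eps^{-\sigma})=\int_{\eps^{-\sigma}}^\infty\int_\Omega W(u^\lambda)\,dx\,d\lambda.
\end{equation}
In each of the three regimes, an explicit integration gives
\begin{equation}\label{eq:scales}
\int_{\eps^{-\sigma}}^\infty\varpi_{\lambda^{-1/\sigma}}\,d\lambda=(1+o(1))\,\omega_\eps.
\end{equation}

To prove (2), take $\delta=0$. Then $u^\lambda\to\bar u$ as $\lambda\to+\infty$. By Theorem~\ref{thm:potential}, \eqref{eq:envelope} and \eqref{eq:scales}, $\G^+(\bar u)$ is finite and
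\[
\F_\eps(u^{\eps^{-\sigma}})\le\mu(\eps^{-\sigma})\le m_1-\omega_\eps\big(\G(\bar u)+o(1)\big).
\]

To prove (1), let $\xi>0$. Theorem~\ref{thm:potential} allows the interval $Y$ to vary along the sequence. So there exists $\delta>0$ such that every $\eps$-minimizer $u$ with $\eps\le\delta$ and $\|u-\bar u\|_{L^1(\Omega)}\le2\delta$ satisfies
\[
\int_\Omega W(u)\,dx\le\varpi_\eps\big(\G^+(\bar u)+\xi\big).
\]
We use this $\delta$ to define $Y$. By Lemma~\ref{lem:localize}, the bound applies to $u^\lambda$ for all large $\lambda$. If $v_j\to\bar u$, then $\int_\Omega\zeta(v_j)\in Y$ for large $j$, and the penalization vanishes at $v_j$. Hence, by \eqref{eq:envelope} and \eqref{eq:scales},
\[
\F_{\eps_j}(v_j)\ge\mu(\eps_j^{-\sigma})\ge m_1-\omega_{\eps_j}\big(\G^+(\bar u)+\xi+o(1)\big).
\]
Since $\xi$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
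Let $e_\eps:=(\eps m_1-m_\eps)/(\eps\omega_\eps)$. By Theorem~\ref{thm:gamma}(2), $\liminf e_\eps\ge\sup_{\U_1}\G$. The minimizers of $\E_\eps$ are precompact in $L^1(\Omega)$. Along any sequence of them that converges to some $\bar u$, Theorem~\ref{thm:gamma}(1) gives $\bar u\in\U_1$ and $\limsup e_\eps\le\G^+(\bar u)<+\infty$. If $\G^+=\G$ on $\U_1$, it follows that $\bar u$ maximizes $\G$ and that $e_\eps\to\max_{\U_1}\G$. In the remaining case, $\sup_{\U_1}\G^+$ is finite by Theorem~\ref{thm:per}.
\end{proof}

\subsection{Two examples}\label{sec:examples}

Let $\Omega=(-1,1)$. By Theorem~\ref{thm:per}, the elements of $\U_1$ are sharp minimizers in $\Omega$, so Lemma~\ref{lem:sharp} applies to them.

First take $g=\sgn$, which is the example of \cite{DPVV}. By Lemma~\ref{lem:sharp} and \eqref{eq:transl}, $\U_1$ consists of the functions $\sgn(\cdot-t)$ with $t\in[-1,1]$. For $s>\frac14$, we obtain
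\[
m_\eps=\eps m_1-c_\star\eps^{2-2s}+o(\eps^{2-2s}).
\]
For $s=\frac14$, we have $\sup_{\U_1}\G=\sup_{\U_1}\G^+$, and the second term is $-(c_1+c_{-1})\eps^{3/2}|\ln\eps|$. For $s<\frac14$, the second term has order $\eps^{1+2s}$, and
\[
\G(\sgn(\cdot-t))=\frac8{s^2(1-4s)}\left(\frac{(1+t)^{1-4s}}{W''(-1)}+\frac{(1-t)^{1-4s}}{W''(1)}\right).
\]
So the minimizers of $\E_\eps$ converge to the single step determined by $\big(\frac{1+t}{1-t}\big)^{4s}=W''(1)/W''(-1)$.

Next take $g=-1$ for $1\le|x|\le R$ and $g=1$ for $|x|>R$. By continuity, we can choose $R$ such that $\F(1)=\F(-1)$. Then $\U_1=\{1,-1\}$, by Lemma~\ref{lem:sharp}. For $s>\frac14$, we have $\G(1)=2c_\star$ and $\G(-1)=0$. Thus the minimizers of $\E_\eps$ converge to the phase $1$, which jumps at both endpoints, although the phase $-1$ has the same first-order energy and matches the datum continuously.

\end{document}
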